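\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{On the Corr\'adi--Hajnal Theorem and Dirac's question for digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Corr\'adi--Hajnal Theorem says that minimum degree $2k$ forces $k$ disjoint cycles in a graph with at least $3k$ vertices. We prove the same sharp bound for digraphs of order $n$, when $k$ is large and $(3+\eps)k\le n\le e^{c\sqrt k}$: minimum semidegree $2k$ forces $k$ disjoint directed cycles of length at least three. In this range we also answer the directed form of a question of Dirac. At minimum semidegree $2k-1$, the only obstruction is an independent set of size $n-2k+1$.

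When cycles of length two are allowed, we show that minimum semidegree $5k/3$ forces $k$ disjoint cycles, provided that $k$ is large and $2k\le n\le e^{c\sqrt k}$. This is well below the Bermond--Thomassen bound $2k-1$ for the outdegree.
\end{abstract}
\maketitle

{\small Mathematics Subject Classification: 05C20, 05C35, 05C38.}

{\small Keywords: Disjoint cycles, digraphs, minimum semidegree, fractional packing.}

\section{Introduction}

Our digraphs are finite and have no loops or parallel arcs. They may contain \emph{digons}, that is, cycles of length two. Paths and cycles in a digraph are directed, and a cycle is \emph{long} if its length is at least three. For a digraph $D$, we write $|D|$ for its order and $\delta^+(D)$, $\delta^-(D)$ for its minimum outdegree and indegree. Its \emph{minimum semidegree} is $\delta^0(D):=\min\{\delta^+(D),\delta^-(D)\}$. The largest size of a vertex set spanning no arc is $\alpha(D)$.

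We start from a classical result.

\begin{thm}[Corr\'adi and Hajnal \cite{CH}]\label{cht}
A graph with at least $3k$ vertices and minimum degree at least $2k$ has $k$ disjoint cycles.
\end{thm}

Dirac \cite{Di} asked for a description of the $(2k-1)$-connected graphs without $k$ disjoint cycles. Kierstead, Kostochka and Yeager gave one, using only the minimum degree. Apart from the cases $k=2$ and $|G|=3k$, their answer reads as follows.

\begin{thm}[\cite{KKY}]\label{kky}
Let $k\ge3$, and let $G$ be a graph with $|G|\ge 3k+1$ and $\delta(G)\ge 2k-1$. Then $G$ has $k$ disjoint cycles if and only if $\alpha(G)\le |G|-2k$.
\end{thm}

Replacing each edge of a graph by a digon turns its degrees into semidegrees and its cycles into long cycles. So both theorems are statements about symmetric digraphs, and it is natural to ask whether the symmetry is needed. The directed versions of Theorem~\ref{cht} that we know concern partitions into triangles. Wang \cite{Wa} and Czygrinow, Kierstead and Molla \cite{CKM} gave conditions on the total degree, and Treglown proved the following.

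\begin{thm}[\cite{Tr}]\label{treg}
If $k$ is sufficiently large, then every digraph $D$ with $|D|=3k$ and $\delta^0(D)\ge2k$ has $k$ disjoint cycles of length three.
\end{thm}

When $|D|$ is much larger than $k$, all cycles of $D$ may be very long, and the local exchanges used for graphs are not available. Our main result extends Theorem~\ref{kky} to digraphs, including very sparse ones.

\begin{thm}\label{main}
For every $\eps>0$ there are $c>0$ and $k_0$ with the following property. Let $k\ge k_0$, and let $D$ be a digraph with
\begin{enumerate}[label=(H\arabic*)]
\item $(3+\eps)k\le |D|\le e^{c\sqrt k}$, and
\item $\delta^0(D)\ge 2k-1$.
\end{enumerate}
Then $D$ has $k$ disjoint long cycles if and only if $\alpha(D)\le |D|-2k$.
\end{thm}

Every strongly $(2k-1)$-connected digraph satisfies (H2), so this answers Dirac's question for digraphs in the range (H1). It also yields a directed Corr\'adi--Hajnal Theorem.

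\begin{cor}\label{dch}
For every $\eps>0$ there are $c>0$ and $k_0$ such that, for $k\ge k_0$, a digraph $D$ with $|D|\le e^{c\sqrt k}$ has $k$ disjoint long cycles if
\begin{enumerate}[label=(\alph*)]
\item $|D|\ge(3+\eps)k$ and $\delta^0(D)\ge 2k$, or
\item $|D|\ge 3k$ and $\delta^0(D)\ge(2+\eps)k$.
\end{enumerate}
\end{cor}

Indeed, $\alpha(D)\le|D|-\delta^0(D)$, which gives (a). For (b) we may then assume $|D|<(3+\eps)k$, and Theorem~\ref{treg} applies to any $3k$ vertices of $D$.

Now allow digons as cycles. Bermond and Thomassen \cite{BT} conjectured that $\delta^+(D)\ge 2k-1$ forces $k$ disjoint cycles. Bang-Jensen, Wang and Wang \cite{BWW} recently proved this asymptotically, and it is proved for all large $k$ in \cite{large}. The complete digraph on $2k-1$ vertices shows that the bound is sharp, even for the semidegree. However, that example simply has too few vertices. Once this is excluded, a much smaller semidegree suffices.

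\begin{thm}\label{digons}
There are $c>0$ and $k_0$ such that, for $k\ge k_0$, every digraph $D$ with $2k\le|D|\le e^{c\sqrt k}$ and $\delta^0(D)\ge 5k/3$ has $k$ disjoint cycles.
\end{thm}

We prove Theorem~\ref{main} in Section~2 and Theorem~\ref{digons} in Section~3. Section~4 records fractional versions, which need no upper bound on $|D|$. The next examples concern the sharpness of the hypotheses.

\begin{example}
A long cycle has at least two vertices outside any independent set. So the condition $\alpha(D)\le|D|-2k$ is necessary in Theorem~\ref{main}. For $n\ge 2k$, take a complete digraph on $2k-1$ vertices and join it by all possible digons to an independent set of size $n-2k+1$. The result has minimum semidegree $2k-1$ and does not have $k$ disjoint long cycles. Thus the bound $2k$ in Corollary~\ref{dch}(a) is sharp for every order.
\end{example}

\begin{example}
The semidegree cannot be replaced by the outdegree. Take a complete digraph $K$ on $3k-1$ vertices and a transitive tournament $T$ of any order, and add all arcs from $T$ to $K$. The result has $\delta^+=3k-2$ and $\alpha=1$, but it does not have $k$ disjoint long cycles. Taking $|K|=2k-1$ gives the corresponding example for Theorem~\ref{digons}.
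\end{example}

\begin{example}\label{tour}
For even $k$, a regular tournament on $3k-1$ vertices has minimum semidegree $3k/2-1$ and does not have $k$ disjoint cycles.
\end{example}

\noindent\textbf{Unsolved problems.}
1. We have not been able to remove the upper bound on $|D|$. It is used only in Lemma~\ref{round}, and we expect that it is unnecessary.

2. For $3k<|D|<(3+\eps)k$ we obtain only the asymptotic bound in Corollary~\ref{dch}(b). Does Theorem~\ref{cht} hold verbatim for digraphs, for all $k$ and all $|D|\ge3k$?

3. By Example~\ref{tour}, the best constant in Theorem~\ref{digons} lies between $3/2$ and $5/3$. What is it?

\medskip
\noindent\textbf{Notation.}
A \emph{weighting} of $D=(V,E)$ is a function $w:V\to\mathbb R_{\ge0}$. The weight of a vertex set, path or cycle is the sum of the weights of its vertices, and $W:=w(V)$. For $\ell\in\{2,3\}$, a weighting is an \emph{$\ell$-cover} if every cycle of length at least $\ell$ has weight at least $1$. The sets of out-neighbors and in-neighbors of $v$ are $N^+(v)$ and $N^-(v)$, and a \emph{neighbor} is a vertex in either set. Asymptotic notation refers to a sequence of instances in which the integer $d$ tends to infinity.

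\section{Proof of Theorem \ref{main}}

In Subsections~\ref{s:sweep} and~\ref{s:key} we show that a $3$-cover of a digraph with minimum semidegree $d$ and enough vertices has weight at least about $d/2$. We also show that the weight is noticeably larger unless the digraph has a very large independent set. Subsection~\ref{s:round} turns such bounds into disjoint cycles. Subsection~\ref{s:split} treats the nearly extremal digraphs, and Subsection~\ref{s:end} combines these results.

The use of fractional packings was suggested by \cite{large}, which contains Lemma~\ref{one}(a) with the sharp bound $(d+1)/2$. Measuring the volume of a ball through its distance layers is the region-growing method; see \cite{Se}. The rounding uses the familiar exponential potential, as in \cite{Yo}.

\subsection{Sweeps}\label{s:sweep}

Let $F$ be a digraph with a weighting $w$, and let $\emptyset\neq S\subseteq V(F)$. Let $f(x)$ be the least weight of a path from $S$ to $x$, with $f(x)=\infty$ if there is none. The \emph{sweep of $F$ from $S$} consists of the sets
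\[
A_t:=\{x:f(x)\le t\},\qquad B_t:=\{x:f(x)-w(x)\le t<f(x)\}\qquad(t\ge0).
\]
Its \emph{volume} is $\vol(t):=\int_0^t|B_s|\,ds$. We use two facts repeatedly. First, $A_t\cup B_t$ contains $S$ and all out-neighbors in $F$ of vertices of $A_t$. Second, a vertex $x$ with $f(x)<\infty$ lies in $B_t$ during an interval of length $w(x)$.

\begin{lem}\label{one}
Let $D=(V,E)$ be a nonempty digraph with $\delta^+(D)\ge d\ge0$.
\begin{enumerate}[label=(\alph*)]
\item Every $2$-cover of $D$ has $W\ge d/2$.
\item Every $3$-cover of $D$ has $W\ge(d-4\sqrt d)/3$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $h(x):=\gamma_0x$, where $0<\gamma_0<1/2$ is arbitrary. For (b), let $h(x):=(x-4\sqrt x)/3$. It suffices to show that $W\ge h(d)$. Take a counterexample with $|D|$ minimum. Then $h(d)>0$, so $d\ge1$ in (a) and $d>16$ in (b). Hence $D$ has a cycle of the relevant kind, and $W\ge1$.

Put $\gamma:=h'(d)>0$. As $h$ is convex and $h(0)=0$, we have $W<h(d)\le\gamma d$. We claim that
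\begin{equation}\label{exp}
w(V\sm A)\le\gamma\,|N^+(A)\sm A|\qquad\text{for every nonempty }A\subseteq V.
\end{equation}
Let $j:=|N^+(A)\sm A|$. The claim is clear if $A=V$ or $j\ge d$. Otherwise $\delta^+(D[A])\ge d-j$, and minimality gives $w(A)\ge h(d-j)\ge h(d)-\gamma j>W-\gamma j$. This proves \eqref{exp}. In particular, every vertex has weight at most $\gamma$.

For $u\in V$, consider the sweep of $D$ from $N^+(u)$, and write $f_u$ for its function $f$. We have $w(V\sm A_t)\le\gamma|B_t|$ for all $t$. This follows from \eqref{exp} if $A_t\ne\emptyset$, and from $|B_t|\ge d$ otherwise. Integrating over $t$ gives
\begin{equation}\label{avg}
\sum_v w(v)f_u(v)\le\gamma W,
\end{equation}
where here and below the sums run over vertices of positive weight.

In case (a), $f_u(v)+f_v(u)\ge1$ for all $u,v$, since a closed walk contains a cycle. Multiply by $w(u)w(v)/W^2$ and sum over $u,v$. By \eqref{avg} we get $1\le2\gamma$, a contradiction.

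Now consider (b), and fix $v$ with $w(v)>0$. For each $u\ne v$, extend a lightest path from $N^+(u)$ to $v$ backwards to $u$, and let $p(u)$ be the vertex preceding $v$ on this walk. Choose $x\in N^+(v)$ such that $\{u:p(u)=x\}$ has weight at most $W/d$. Consider the sweep of $D-v$ from $\{x\}$, write $f'_v$ for its function, and put $f'_v(v):=\infty$. For $t\ge w(x)$, inequality \eqref{exp} gives $w(V\sm A_t)\le\gamma(|B_t|+1)$. Integrating over $[0,1]$ and using $w(x)\le\gamma$, we obtain
\begin{equation}\label{avg2}
\sum_u w(u)\min\{f'_v(u),1\}\le\gamma W+\gamma(W+1).
\end{equation}
If $u\neq v$, $p(u)\ne x$ and $f'_v(u)<\infty$, then the walk from $x$ through $u$ to $p(u)$ avoids $v$ and has distinct ends. So it yields a long cycle through $v$ of weight at most $f'_v(u)+f_u(v)$. Hence $f_u(v)+\min\{f'_v(u),1\}\ge1$ for all $u$ outside a set of weight at most $W/d$. Averaging as before, and using \eqref{avg} and \eqref{avg2}, we get
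\[
1-\frac1d\le3\gamma+\frac{\gamma}{W}=1-\frac2{\sqrt d}+\frac\gamma W.
\]
So $\gamma/W>1/\sqrt d$. For $d\le25$ this is false, because $\gamma\le1/5$ and $W\ge1$. For $d>25$, deleting one vertex and using minimality gives $W\ge h(d-1)\ge h(d)-\gamma>(\sqrt d-1)/3>\gamma\sqrt d$, again a contradiction.
\end{proof}

Lemma~\ref{one} shows that a layer $B_t$ can be small only when $A_t$ is heavy. The next lemma converts this into a bound on the volume.

\begin{lem}\label{growth}
Let $\lambda\in\{2,3\}$, $0\le a\le b$ and $0\le\sigma\le 1-b$, and put $\tau:=\min\{a,\sigma\}$. Consider a sweep from $S$ in which all weights are at least $a$ and all weights in $S$ are at least $b$. Let $Q\subseteq S$ and $|S\sm Q|=qd$, where $q\le1$. Suppose that, uniformly for $b\le t<b+\sigma$,
\begin{equation}\label{layer}
|B_t|\ge d-\lambda w(A_t\sm Q)-o(d).
\end{equation}
Then
\[
\vol(b+\sigma)\ge b|Q|+\frac d\lambda\Big(1-(1-\lambda qb)(1-\lambda\tau)e^{-\lambda(\sigma-\tau)}\Big)-o(d).
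\]
\end{lem}

\begin{proof}
Put $Y(t):=(\vol(t)-b|Q|)/d$. Since $S\subseteq B_t$ for $t<b$, we have $Y(b)\ge qb$. For $t<b+\tau$ we have $A_t\subseteq S$. Every $x\in S$ satisfies $w(x)\ge b\ge\tau$, so
\[
\int_b^{b+\tau}w(A_t\sm Q)\,dt=\sum_{x\in S\sm Q}w(x)\max\{b+\tau-w(x),0\}\le qd\,b\tau.
\]
By \eqref{layer}, $Y(b+\tau)\ge qb+\tau-\lambda qb\tau-o(1)$. Equivalently,
\[
1-\lambda Y(b+\tau)\le(1-\lambda qb)(1-\lambda\tau)+o(1).
\]
For $t\ge b$, each vertex of $Q$ has contributed at least $b$ to $\vol(t)$, so $w(A_t\sm Q)\le dY(t)$. Thus $(1-\lambda Y)'\le-\lambda(1-\lambda Y)+o(1)$ almost everywhere on $[b+\tau,b+\sigma]$. Integrating this inequality proves the lemma.
\end{proof}

\begin{lem}\label{two}
Let $w$ be an $\ell$-cover of $D$, let $v$ be a vertex with $w(v)\le1$, and put $\rho:=(1-w(v))/2$. Let $S^+\subseteq N^+(v)$ and $S^-\subseteq N^-(v)$ be nonempty, and disjoint if $\ell=3$. Sweep $D-v$ from $S^+$, and sweep the reverse of $D-v$ from $S^-$. Then the two volumes satisfy $\vol^+(\rho)+\vol^-(\rho)\le W$.
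\end{lem}

\begin{proof}
It suffices to show that each vertex $x$ contributes at most $w(x)$ in total. This is clear unless $x$ contributes to both volumes. In that case, let $s^+$ and $s^-$ be the times at which $x$ enters the two sweeps. There is a path from $S^+$ to $S^-$ in $D-v$ of weight at most $s^++w(x)+s^-$. Together with $v$ it forms a cycle of length at least $\ell$. So $s^++w(x)+s^-\ge2\rho$, and $x$ contributes at most $(\rho-s^+)+(\rho-s^-)\le w(x)$.
\end{proof}

\subsection{Key Lemma}\label{s:key}

\begin{lem}\label{key}
Fix $\eps>0$. Suppose that $\delta^0(D)\ge d$, that $n:=|D|\ge(3/2+\eps)d$, and that $w$ is a $3$-cover of $D$ with $W\le(1/2+o(1))d$. Then $W=(1/2+o(1))d$ and $\alpha(D)\ge n-(1+o(1))d$.
\end{lem}

\begin{proof}
We may pass to subsequences freely. So we assume that each bounded parameter below converges, and we mark its limit with a bar. Let $a$ be the least weight of a vertex. Since $an\le W$, we have $\bar a<1/3$.

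To a vertex $v$ with $w(v)=a+o(1)$ we attach the following data. Let $u$ be a lightest neighbor of $v$. After reversing all arcs if necessary, $u\in N^+(v)$. Put
\[
\rho:=\frac{1-w(v)}2,\qquad b:=\min\{w(u),\rho\},\qquad \sigma:=\rho-b.
\]
Thus $b\ge a$, and $b=w(u)$ whenever $\sigma>0$. Choose $P^+\subseteq N^+(v)-u$ and $P^-\subseteq N^-(v)-u$, each of size $d-1$. Put $Q:=P^+\cap P^-$ and $g:=|Q|/d$.

\begin{claim}\label{clm}
If $\bar\sigma>0$ and $\bar a+\bar b\le1/2$, then $\bar a+\bar b=1/2$ and $\bar g=1$.
\end{claim}

\begin{proof}
Use the two sweeps of Lemma~\ref{two} with $S^+:=(P^+\sm Q)+u$ and $S^-:=P^-$. Let $b\le t<\rho$.

In the forward sweep, $u\in A_t$ and $\delta^+(D[A_t])\ge d-1-|B_t|$. By Lemma~\ref{one}(b), $|B_t|\ge d-3w(A_t)-o(d)$. So Lemma~\ref{growth} applies with $\lambda=3$, $q=1-g$, and the empty set in the role of $Q$.

In the backward sweep, each $x\in A_t$ has at most one in-neighbor in $A_t\cap Q$. To see this, take a path of weight at most $t$ in $D-v$ from $x$ to some $p\in P^-$. Suppose that $y\in A_t\cap Q$ is an in-neighbor of $x$ other than $p$. Then the closed walk $vyx\dots pv$ contains a long cycle of weight at most $w(v)+2t<1$, which is impossible.

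Therefore each $x\in A_t$ has at least $d-2-|B_t|$ in-neighbors in $A_t\sm Q$. If $A_t\sm Q\ne\emptyset$, we apply Lemma~\ref{one}(b) to the reverse of $D[A_t\sm Q]$. If $A_t\sm Q=\emptyset$, then $|B_t|\ge d-2$, whether or not $A_t$ is empty. In both cases \eqref{layer} holds with $\lambda=3$. So Lemma~\ref{growth} applies with $q=1-g-1/d$.

By Lemma~\ref{two}, $W/d\ge\Phi(g)-o(1)$, where
\[
\Phi(g):=gb+\tfrac23\big(1-(1-3(1-g)b)\Theta\big),\qquad \Theta:=(1-3\tau)e^{-3(\sigma-\tau)},\qquad\tau:=\min\{a,\sigma\}.
\]
Pass to the limit, and omit the bars until the end of the proof of the claim. Then $\Phi(g)\le1/2$, $\sigma=(1-a)/2-b$ and $0<\Theta\le e^{-3\sigma}$. As $\Phi$ is affine in $g$, it suffices to show that $\Phi(0)>1/2$ and that $\Phi(1)\ge1/2$, with equality only if $a+b=1/2$.

Put $z:=1-3b$. Since $a\le b$, we have $\sigma\ge z/2$. If $z>0$, then $z\Theta\le ze^{-3z/2}\le 2/(3e)<1/4$. So $\Phi(0)=\frac23(1-z\Theta)>1/2$, whatever the sign of $z$.

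If $\sigma\le a$, then $\Phi(1)=b+2\sigma=1-a-b$, as required. Otherwise $a<\sigma\le(1-3a)/2$, so $a<1/5$, and
\[
\Phi(1)=\frac{1-a}2-\sigma+\frac23\big(1-(1-3a)e^{-3(\sigma-a)}\big).
\]
For fixed $a$ this is concave in $\sigma$. At $\sigma=a$ it equals $(1+a)/2$. At $\sigma=(1-3a)/2$ it is at least $a+\frac23(1-e^{-3(1-3a)/2})$. The last expression is concave in $a$. It exceeds $1/2$ at $a=0$ and at $a=1/5$, because $e^{-3/2}<1/4$ and $e^{-3/5}<11/20$. Hence $\Phi(1)>1/2$ when $\sigma>a$.
\end{proof}

If $\bar a+\bar b<1/2$, then $\bar\sigma>0$. So Claim~\ref{clm} gives
\begin{equation}\label{half}
\bar a+\bar b\ge1/2\qquad\text{for every choice of $v$ with }w(v)=a+o(1).
\end{equation}

Now fix $v$ with $w(v)=a$. Put $\mu:=\min\{n/d,2\}$ and $T:=P^-\cap N^+(u)$. Then $|T|\ge(2-\mu)d-1$. Each vertex of $P^-$ has weight at least $b$. Each vertex of $T$ forms a $3$-cycle with $v$ and $u$, and so has weight at least $b+2\sigma$. Therefore $W\ge L$, where
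\[
L:=b(d-1)+2\sigma|T|+a(n-d+1).
\]
Since $2\sigma=1-a-2b$,
\begin{equation}\label{count}
L/d\ge b+2\sigma(2-\mu)+a(\mu-1)-o(1)=\tfrac12+(a+b-\tfrac12)(2\mu-3)-o(1).
\end{equation}
We have $\bar\mu>3/2$. So \eqref{half}, \eqref{count} and the bound on $W$ imply that $\bar a+\bar b=1/2$, that $W=(1/2+o(1))d$, and that $W-L=o(d)$. In particular, $\bar a\le1/4$. It remains to find the independent set.

\smallskip\noindent CASE 1: $\bar a<1/4$. Put $\phi:=\sqrt{(W-L)/d}+1/d=o(1)$ and $I:=\{x:w(x)\le a+\phi\}$. At most $(W-L)/\phi=o(d)$ vertices lie outside $I\cup P^-$. By \eqref{half}, $I$ is independent for large $d$, since an end of an arc inside $I$ would be a choice of $v$ with $\bar b=\bar a$.

\smallskip\noindent CASE 2: $\bar a=1/4$. Then $\bar b=1/4$ and $\bar\sigma=1/8$, so $|Q|=d-o(d)$ by Claim~\ref{clm}. Also $n\le W/a\le(2+o(1))d$. Since \eqref{count} is asymptotically an equality, $|T|=2d-n+o(d)$. Let $I:=\{x\in Q\sm T:w(x)\le1/3\}$. As $W-L=o(d)$, we get $|I|\ge|Q|-|T|-o(d)=n-d-o(d)$. An arc inside $I$ would form with $v$ a $3$-cycle of weight less than $1$. So $I$ is independent.
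\end{proof}

\begin{cor}\label{light}
For all $\eps,\xi>0$ there is $\theta\in(0,1]$ with the following property. Let $d$ be large, $\delta^0(D)\ge d$ and $|D|\ge(3/2+\eps)d$. Let $w$ be any weighting of $D$, and let $C$ be a lightest long cycle. Then
\begin{enumerate}[label=(\alph*)]
\item $W\ge(1/2-o(1))\,d\,w(C)$;
\item $W\ge(1/2+\theta)\,d\,w(C)$ if $\alpha(D)<|D|-(1+\xi)d$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume $w(C)>0$, so that $w/w(C)$ is a $3$-cover. A sequence of counterexamples to (a), or to (b) with $\theta\to0$, would contradict Lemma~\ref{key}.
\end{proof}

\subsection{From weights to disjoint cycles}\label{s:round}

We remove light cycles one at a time, choosing the weights so that no neighborhood is used up too quickly. Each cycle is taken from a small random set, which limits its effect on any single neighborhood.

Let $D=(V,E)$ have order $n\ge d$, where $\log n=o(\sqrt d)$. Put
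\[
p:=d^{-1/2},\qquad \eta:=\big((\log n)/\sqrt d\,\big)^{1/3}=o(1).
\]
Let $\mathcal T$ be a nonempty family of $O(n)$ subsets of $V$, each of size between $d$ and $3d$. Let $\mathcal S$ be a family of $O(n^2)$ subsets of $V$, each of size at most $d$. Call $Z\subseteq V$ an \emph{$r$-sample} if
\[
|Z\cap T|\ge(r-\eta)p|T|\ \text{ for all }T\in\mathcal T,\qquad |Z\cap S|\le p(|S|+\eta d)\ \text{ for all }S\in\mathcal S.
\]

\begin{lem}\label{round}
Fix $\ell\in\{2,3\}$, $r_0\in(0,1)$ and a nondecreasing function $\kappa:[r_0,1]\to(0,1]$. Suppose that for every $r\in[r_0,1]$, every $r$-sample $Z$ and every weighting $w$, the digraph $D[Z]$ has a cycle $C$ of length at least $\ell$ with
\[
w(C)\le\frac{w(Z)}{\kappa(r)\,r\sqrt d}.
\]
Then $D$ has at least $\big(\int_{r_0}^1\kappa(r)\,dr-o(1)\big)d$ disjoint cycles of length at least $\ell$.
\end{lem}

\begin{proof}
Put $\Lambda:=\eta\sqrt d$, so that $(\log|\mathcal T|)/\Lambda=o(1)$. Suppose that some disjoint cycles have been chosen, and let $V'$ be the set of vertices not on them. For $T\in\mathcal T$, let $r_T:=|T\cap V'|/|T|$, and define
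\[
R:=-\frac1\Lambda\log\sum_{T\in\mathcal T}e^{-\Lambda r_T},\qquad \pi_T:=e^{-\Lambda(r_T-R)}.
\]
Then $\sum_T\pi_T=1$, and $R\le r_T$ for all $T$. Initially $R=1-o(1)$. As long as $R\ge r_0$, we choose another cycle as follows.

Give each $x\in V'$ the weight $w(x):=\sum_{T\ni x}\pi_T/|T|$. Since the entropy of $\pi$ is at most $\log|\mathcal T|$,
\[
w(V')=\sum_T\pi_Tr_T=R+\frac1\Lambda\sum_T\pi_T\log\frac1{\pi_T}\le R+o(1).
\]
Form $Z$ by keeping each vertex of $V'$ independently with probability $p$. For $X\in\mathcal T\cup\mathcal S$, the mean of $|Z\cap X|$ is at most $3\sqrt d$. By Chernoff's bound, $|Z\cap X|$ differs from its mean by more than $\eta\sqrt d$ with probability at most $2e^{-\eta^2\sqrt d/9}=2n^{-1/(9\eta)}$. The sum of these probabilities is $o(\eta)$. By Markov's inequality, $w(Z)\le(1+\eta)p\,w(V')$ with probability at least $\eta/2$. So there is an $R$-sample $Z\subseteq V'$ with $w(Z)\le(1+o(1))pR$ and $|Z\cap T|\le2p|T|$ for all $T\in\mathcal T$.

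By hypothesis, $D[Z]$ has a cycle $C$ of length at least $\ell$ with $w(C)\le(1+o(1))/(\kappa(R)d)$. Add $C$ to the collection. Put $x_T:=|V(C)\cap T|/|T|$. Then $\Lambda x_T\le2\eta$ and $\sum_T\pi_Tx_T=w(C)$. Since $e^z\le1+z+z^2$ for $0\le z\le1$, the number $R$ decreases by
\[
\frac1\Lambda\log\sum_T\pi_Te^{\Lambda x_T}\le(1+2\eta)w(C)\le\frac{1+o(1)}{\kappa(R)d}.
\]
As $\kappa$ is nondecreasing, each step lowers $\int_{r_0}^{\max\{R,r_0\}}\kappa(r)\,dr$ by at most $(1+o(1))/d$. The process stops only when this integral is $0$, and the lemma follows.
\end{proof}

\subsection{Nearly extremal digraphs}\label{s:split}

In this subsection and the next, $d:=2k-1$ and $0<\eps\le1$. Call $D$ \emph{$\zeta$-split} if it has a vertex set $A$ with $|A|\le(1+\zeta)d$ such that every vertex outside $A$ has at least $(1-\zeta)d$ in-neighbors and at least $(1-\zeta)d$ out-neighbors in $A$. We need a standard fact about undirected graphs.

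\begin{lem}\label{match}
Let $j\ge1$, and let $G$ be a graph with $|G|\ge2j+1$ and $\delta(G)\ge j-1$. Then $G$ has a matching of size $j$ or a vertex cover of size at most $j-1$.
\end{lem}

\begin{proof}
Suppose that the matching number $\nu$ is at most $j-1$. By the Tutte--Berge formula \cite{LP}, there is a set $S$ with $\nu=|S|+\sum_i\lfloor|C_i|/2\rfloor$, where the $C_i$ are the components of $G-S$. The number of odd components is $|G|-2\nu+|S|\ge3$. Let $C$ be a smallest component. Then
\[
|S|+|C|-1\ge\delta(G)\ge\nu\ge|S|+\tfrac32(|C|-1).
\]
So $|C|=1$ and $\nu=|S|$. Thus every $C_i$ is a single vertex, and $S$ is a vertex cover.
\end{proof}

\begin{lem}\label{split}
For every $\eps\in(0,1]$ there is $\zeta\in(0,1)$ such that the following holds for large $k$. If $D=(V,E)$ is $\zeta$-split, $n:=|D|\ge(3+\eps)k$, $\delta^0(D)\ge2k-1$ and $\alpha(D)\le n-2k$, then $D$ has $k$ disjoint long cycles.
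\end{lem}

\begin{proof}
Let $\beta>0$ be small compared with $\eps$, and put $\zeta:=\beta^3$. The constants in $O(\cdot)$ below are absolute. Take $A$ as in the definition, and put $B:=V\sm A$. Then $|B|\ge(1+\eps/2)k$ and $|A|\ge(1-\zeta)d$. Say that two vertices are \emph{linked} if they form a digon. Each vertex of $B$ is linked to all but at most $8\zeta k$ vertices of $A$.

Fix $B_0\subseteq B$ with $|B_0|=\min\{|B|,2k\}$. A vertex of $A$ is \emph{typical} if it is linked to all but at most $\beta k$ vertices of $B_0$. At most $16\beta^2k$ vertices of $A$ are not typical. A vertex of $A$ is \emph{in-rich} if it has at least $3\beta k$ in-neighbors in $B$, and \emph{out-rich} if it has at least $3\beta k$ out-neighbors in $B$. Typical vertices are both. A vertex of $A$ that is not out-rich sends arcs to all but at most $4\beta k$ vertices of $A$, and the symmetric statement holds for one that is not in-rich.

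Let $A_0$ be the set of typical vertices. Let $X$ be the set of other vertices of $A$ that are both in-rich and out-rich, and let $Y$ be the set of those with exactly one of these properties. Put $A_1:=A_0\cup X\cup Y$ and $B_1:=V\sm A_1$. Each vertex of $B_1$ is linked to all but at most $8\beta k$ vertices of $A$. Set
\[
t:=2k-|A_1|\le O(\beta^2k),\qquad m:=2k-|B_1|\le(1-\eps/2)k.
\]

\begin{claim}
(a) $D[B_1]$ has a set $M_B$ of $\max\{t,0\}$ disjoint arcs.
(b) $D[A_0\cup X]$ has a set $M_A$ of $\max\{m-|Y|,0\}$ disjoint arcs, each with a typical end.
\end{claim}

\begin{proof}
(a) Suppose that $t\ge1$. The underlying graph of $D[B_1]$ has minimum degree at least $d-|A_1|=t-1$. A vertex cover of size at most $t-1$ would leave an independent set of size at least $|B_1|-t+1=n-2k+1$. So Lemma~\ref{match} gives $M_B$.

(b) Suppose that $j:=m-|Y|\ge1$. Let $G$ be the underlying graph of $D[A_0\cup X]$ with the edges inside $X$ deleted. Then $|G|\ge2j+1$. A typical vertex has degree at least $d-|B_1|-|Y|=j-1$ in $G$. A vertex of $X$ misses more than $\beta k/2$ vertices of $B$ in one of the two directions. So its degree in $G$ is at least $d-|B_1|+\beta k/2-16\beta^2k\ge j$.

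Hence a vertex cover of $G$ of size at most $j-1$ would contain $X$. It would leave a set that is independent in $D$ and has size at least $|A_1|-|Y|-j+1=n-2k+1$. So Lemma~\ref{match} gives $M_A$.
\end{proof}

At least $\eps k/2$ typical vertices are not covered by $M_A$. We first build $O(\beta^2k)$ disjoint cycles greedily. A vertex is \emph{new} if it is not covered by $M_A\cup M_B$ or by an earlier cycle.
\begin{enumerate}[label=(\roman*)]
\item Extend each arc of $M_B$ to a $3$-cycle, using a new typical vertex linked to both of its ends.
\item If $y\in Y$ is in-rich, take a new in-neighbor $i\in B$ of $y$, and then a new typical out-neighbor $z$ of $y$ that is linked to $i$. This gives the cycle $iyzi$. The out-rich case is symmetric.
\item If $x\in X$ is not covered by $M_A$, take distinct new vertices $i\in N^-(x)\cap B$ and $i'\in N^+(x)\cap B$, and then a new typical vertex $z$ linked to both. This gives the cycle $ixi'zi$.
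\item Extend each arc of $M_A$ with an end in $X$ to a $3$-cycle, using a new vertex of $B$. This is possible because $M_A\ne\emptyset$ implies $B_0=B$. The end in $X$ has at least $3\beta k$ neighbors in $B$ in the required direction, and the typical end is linked to all but $\beta k$ of them.
\end{enumerate}

All of $X\cup Y$ is now used. Each remaining arc of $M_A$ has two typical ends, and we plan to extend it to a $3$-cycle with one vertex of $B_1$. We also form disjoint pairs of new typical vertices, each to be extended to a $4$-cycle with two vertices of $B_1$, until the total number of built and planned cycles is $k$. There are enough typical vertices, since these $k$ cycles use $2k-\max\{t,0\}\le|A_1|$ vertices of $A_1$.

The $k$ cycles need $2k-|Y|-|M_A|\le\min\{2k,|B_1|\}$ vertices of $B_1$. The set $B_0\cup(B_1\sm B)$ has at least this size. Let $\Pi$ be the set of its new vertices. Each planned cycle makes one or two \emph{requests} for a vertex of $\Pi$ linked to both of its typical vertices. The number of requests is between $k/2$ and $|\Pi|$. Each request can be served by all but at most $3\beta k$ vertices of $\Pi$, and each vertex of $\Pi$ can serve all but at most $16\beta k$ requests. So any set of more than $16\beta k$ requests has all of $\Pi$ available, and any nonempty set has at least $|\Pi|-3\beta k\ge16\beta k$ vertices available. By Hall's theorem, the requests can be served by distinct vertices.
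\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}\label{s:end}

We have seen that $\alpha(D)\le|D|-2k$ is necessary. Suppose that sufficiency fails for some $\eps\in(0,1]$. Then there is a sequence of counterexamples $D=(V,E)$ with $k\to\infty$ and $\log|D|=o(\sqrt k)$. Take $\zeta$ from Lemma~\ref{split}. By that lemma, we may assume that $D$ is not $\zeta$-split. Put $\xi:=\zeta/3$, take $\theta$ from Corollary~\ref{light} for $\eps/2$ and $\xi$, and put $r_0:=\xi\theta/4$.

For each vertex $v$, choose $T^+(v)\subseteq N^+(v)$ and $T^-(v)\subseteq N^-(v)$ of size $d$. Let $A_v$ consist of $T^+(v)$ and all vertices $x$ with
\[
\min\big\{|T^+(x)\cap T^+(v)|,\ |T^-(x)\cap T^+(v)|\big\}<(1-\zeta)d.
\]
Since $D$ is not $\zeta$-split, $|A_v|>(1+\zeta)d$. Let $\mathcal T$ consist of all the sets $T^\pm(v)$, a subset of each $A_v$ of size $\lceil(1+\zeta)d\rceil$, and one subset of $V$ of size $\lceil(3+\eps)k\rceil$. Let $\mathcal S$ consist of all the sets $T^\pm(x)\cap T^+(v)$.

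Let $Z$ be an $r$-sample with $r\in[r_0,1]$, and put $d_1:=\lfloor(r-\eta)\sqrt d\rfloor=(1-o(1))r\sqrt d$. Then $\delta^0(D[Z])\ge d_1$ and $|Z|\ge(3/2+\eps/2)d_1$. So Corollary~\ref{light}(a) applies to $D[Z]$, with $d_1$ in place of $d$. When $r$ is close to $1$, part (b) applies as well.

\begin{claim}
If $r\ge1-\xi$, then $\alpha(D[Z])<|Z|-(1+\xi)d_1$.
\end{claim}

\begin{proof}
Suppose that $I\subseteq Z$ is independent and that $K:=Z\sm I$ has size at most $(1+\xi)d_1$. Then $I\neq\emptyset$; fix $v\in I$. For each $x\in I$, both $T^+(x)\cap Z$ and $T^-(x)\cap Z$ are subsets of $K$ of size at least $d_1$. Hence
\[
|T^\pm(x)\cap T^+(v)\cap Z|\ge(1-\xi)d_1\ge(1-2\xi-o(1))pd.
\]
As $Z$ is a sample, $|T^\pm(x)\cap T^+(v)|\ge(1-\zeta)d$. Also $x\notin T^+(v)$. So $x\notin A_v$, and we conclude that $A_v\cap Z\subseteq K$. But $|A_v\cap Z|\ge(1+\zeta)d_1>|K|$, a contradiction.
\end{proof}

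Thus, for large $k$, the hypothesis of Lemma~\ref{round} holds with $\ell=3$ and
\[
\kappa(r):=\begin{cases}1/2-r_0&\text{if }r_0\le r<1-\xi,\\ 1/2+\theta/2&\text{if }1-\xi\le r\le1.\end{cases}
\]
The integral of $\kappa$ is at least $\frac12-\frac32r_0+\frac12\xi\theta=\frac12+\frac18\xi\theta$. So $D$ has at least
\[
\big(\tfrac12+\tfrac18\xi\theta-o(1)\big)(2k-1)\ge k
\]
disjoint long cycles. This contradiction proves Theorem~\ref{main}.\qed

\section{The case when digons are allowed}

Let $G(D)$ be the graph whose edges are the digons of $D$. If $|D|=n$ and $\delta^0(D)\ge d$, then $\delta(G(D))\ge2d-n$. Every graph $G$ has a matching of size at least $\min\{\delta(G),\lfloor|G|/2\rfloor\}$. So
\begin{equation}\label{dig}
D\text{ has at least }\min\{2d-n,\lfloor n/2\rfloor\}\text{ disjoint digons}.
\end{equation}

\begin{lem}\label{key2}
Let $d$ be large, $\delta^0(D)\ge d$ and $n:=|D|\ge4d/3$. Then every $2$-cover of $D$ has $W\ge0.61d$.
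\end{lem}

\begin{proof}
Let $v$ be a lightest vertex, and put $a:=w(v)$. Suppose first that $a>1/3$. By \eqref{dig}, $D$ has at least $2d-n$ disjoint digons, each of weight at least $1$. Hence $W\ge n/3+(2d-n)/3=2d/3$.

Now let $a\le1/3$. Use the sweeps of Lemma~\ref{two} from $d$ out-neighbors and $d$ in-neighbors of $v$. In each sweep $|B_t|\ge d-1-2w(A_t)$. This is clear if $A_t=\emptyset$, and otherwise it follows from Lemma~\ref{one}(a). Apply Lemma~\ref{growth} with $\lambda=2$, $b=a$, $Q=\emptyset$, $q=1$ and $\sigma=(1-3a)/2$. Together with Lemma~\ref{two}, it gives
\[
W/d\ge1-(1-2a)(1-2\tau)e^{-2(\sigma-\tau)}-o(1).
\]
If $a\ge1/5$, then $\tau=\sigma$, and the product on the right is $3a(1-2a)\le3/8$. If $a<1/5$, then $\tau=a$, and the product is $(1-2a)^2e^{5a-1}$. This is largest at $a=1/10$, where it equals $\frac{16}{25}e^{-1/2}<0.389$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{digons}]
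Suppose that there is a sequence of counterexamples $D$ with $k\to\infty$ and $\log|D|=o(\sqrt k)$. Put $d:=\lceil5k/3\rceil$ and $n:=|D|$. If $n\le4d/3$, then \eqref{dig} gives $\lfloor n/2\rfloor\ge k$ disjoint digons. So $n>4d/3$.

Let $\mathcal T$ consist of a $d$-subset of each out-neighborhood, a $d$-subset of each in-neighborhood, and one vertex set of size $\lceil4d/3\rceil$. Let $\mathcal S:=\emptyset$ and $r_0:=0.001$. If $Z$ is an $r$-sample with $r\ge r_0$, and $d_1:=\lfloor(r-\eta)\sqrt d\rfloor$, then $\delta^0(D[Z])\ge d_1$ and $|Z|\ge4d_1/3$. By Lemma~\ref{key2} and scaling, for every weighting $w$ the digraph $D[Z]$ has a cycle of weight at most $w(Z)/(0.61d_1)$. So Lemma~\ref{round} applies with $\ell=2$ and $\kappa\equiv0.605$. It gives more than $0.6d\ge k$ disjoint cycles, a contradiction.
\end{proof}

\section{Connections to fractional packing}

A \emph{fractional packing} of a family of cycles assigns nonnegative values to the cycles so that the values of those through any one vertex sum to at most $1$. Let $\nu^*_\ell(D)$ be the largest total value of a fractional packing of the cycles of length at least $\ell$. By linear programming duality, $\nu_\ell^*(D)$ is the least weight of an $\ell$-cover. So Lemmas~\ref{key} and~\ref{key2} give the following.

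\begin{cor}
Fix $\eps>0$. Let $d$ be large, and let $D$ be a digraph with $\delta^0(D)\ge d$.
\begin{enumerate}[label=(\alph*)]
\item If $|D|\ge(3/2+\eps)d$, then $\nu_3^*(D)\ge(1/2-\eps)d$.
\item If $|D|\ge4d/3$, then $\nu_2^*(D)\ge0.61d$.
\end{enumerate}
\end{cor}

Here there is no upper bound on $|D|$. Thus, if Corollary~\ref{dch}(b) or Theorem~\ref{digons} fails for digraphs of very large order, the failure must come from a gap between fractional and integral cycle packings.

\end{document}
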